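\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\PURE}{\textnormal{\textsc{Pure-Circuit}}}
\newcommand{\NOR}{\textnormal{\textsc{Nor}}}
\newcommand{\PURIFY}{\textnormal{\textsc{Purify}}}
\newcommand{\val}[1]{\mathbf{x}[#1]}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}

\title{A Short Hardness Proof for Multiplayer Colonel Blotto Games\\ with Player-Specific Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the hardness of equilibrium computation in discrete multiplayer Colonel Blotto games with player-specific values and uniform tie-breaking.
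Bichler and Ghosh showed that, with three resources per player, it is PPAD-hard to find a constant-approximate well-supported Nash equilibrium, and hence a $(c/n)$-approximate Nash equilibrium of an $n$-player game for some constant $c>0$.
We give a short proof of their theorem that assumes only the PPAD-hardness of \PURE{}.
Each variable is represented by a player who either concentrates all her resources on one battlefield or places them one by one on the others she values, and these players influence each other directly.
The proof works for every fixed budget of at least two, so it also settles the two-resource case that Bichler and Ghosh left open.
\end{abstract}

\section{Introduction}

In a Colonel Blotto game, which goes back to Borel~\cite{borel}, each player divides a budget of resources among several battlefields.
A battlefield goes to the highest bidder, tied bidders share it equally, and a player collects the value of what she wins.
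When two players have integer budgets and agree on the values, an equilibrium can be found in polynomial time~\cite{ahmadinejad}.

Bichler and Ghosh~\cite{BG} asked what happens when there are many players, each with her own values.
Their main theorem states that computing a constant-approximate well-supported Nash equilibrium (WSNE) is then PPAD-hard, even if everyone has exactly three resources.
Hardness of computing a $(c/n)$-approximate Nash equilibrium (NE) follows.

We give a simpler proof of both statements (Theorem~\ref{thm:main} and Corollary~\ref{cor:ne}).
The model is unchanged: players may bid on any battlefield, ties at zero count as ties, and payoffs lie in $[0,1]$.
The only result we import is the PPAD-hardness of \PURE{}~\cite{DFHM}, which is also the starting point of~\cite{BG}.
The same proof covers every fixed budget $B\ge2$, and the case $B=2$ answers a question from~\cite{BG}.

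The difficulty in such a reduction is that influence in a circuit runs one way, whereas players who meet on a battlefield affect each other.
In~\cite{BG}, the value of a variable is passed along a chain of auxiliary players.
That construction has six kinds of players and three gate gadgets.
Its analysis takes seven lemmas on the behavior of the players, and a further gadget makes the budgets equal.
We instead let the influence run both ways and keep the backward effect too small to matter.
This leaves two kinds of players, one of which always takes the same action.
Four short lemmas show that the other kind obeys a single threshold rule, from which both of our gates can be read off.
All budgets are equal from the start, and no reserve battlefields are needed.

Section~\ref{sec:prelim} fixes the definitions, Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:hardness} contains the proof.

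\subsection{Related Work}

The closest work is~\cite{BG}, and we keep several of its ideas.
These are the use of \PURE{}, the use of ``guards'' whose only task is to keep a battlefield contested, and the padding that makes ties at zero negligible.
Our Lemma~\ref{lm:stray} adapts the counting argument of~\cite[Lemma~4.1]{BG}.
What is new here is the encoding of a variable as a choice between concentrating and spreading, together with the gadgets built on it.

Two later papers extend the hardness results in other directions.
Pollatos and Kontogiannis~\cite{PK} prove hardness for five players at inverse-polynomial accuracy.
Bichler and Ghosh~\cite{BG2} do so for two players with player-specific values and for three players with common values.
Games with a constant number of players cannot give the theorem considered here unless PPAD is easy, since they admit an approximation scheme~\cite[Theorem~1.2]{BG2}.
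The latter paper also obtains hardness of constant-approximate NE with many players and three resources~\cite[Theorem~1.4]{BG2}.
For $B=3$ this is stronger than our results, but it relies on the recent PCP theorem for PPAD~\cite{pcp}.
We have not examined the appendix that proves it, and the comparison above is with~\cite{BG}.
Neither paper lists the two-resource case among its results.

Our last step, from a threshold rule to a circuit, is a known technique.
Threshold games were introduced by Papadimitriou and Peng~\cite{PP}.
Deligkas, Fearnley, Hollender, and Melissourgos~\cite{DFHM} reduced \PURE{} to them, and Do Dinh and Hollender~\cite{DH} gave a similar reduction for public goods games.
From this line of work we take the idea of implementing \PURIFY{} by testing one quantity against two different thresholds.

\section{Model and Preliminaries}\label{sec:prelim}

There are $n$ players and $m$ battlefields, and every player has the same budget $B$.
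An action of player $i$ is a vector of bids $a_i\in\mathbb{Z}_{\ge0}^m$ with $\sum_j a_{ij}=B$.
If $t$ players make the highest bid on a battlefield, each of them gets a \emph{share} $1/t$ of it and the others get share $0$.
In particular, everyone gets share $1/n$ when all bids are zero.
Player $i$ has a value $v_{ij}\ge0$ for battlefield $j$, and we say that she \emph{values} $j$ if $v_{ij}>0$.
Her payoff is the sum of her shares, weighted by her values.
The game is \emph{normalized} if $\sum_j v_{ij}\le1$ for all $i$, in which case all payoffs lie in $[0,1]$.

\paragraph{Nash equilibrium and approximations.}
In a mixed profile the players draw their actions independently.
An action is \emph{supported} if it has positive probability.
The profile is an $\eps$-NE if each player's expected payoff is within $\eps$ of her best-response payoff.
It is an $\eps$-WSNE if this holds for the expected payoff of each supported action.
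The following conversion is standard~\cite{DGP,CDT}.
We use the constants of~\cite[Lemma~2.1]{BG} and include a proof in Appendix~\ref{app:prune}.

\begin{lemma}\label{lm:prune}
Fix $B$ and a rational $\delta\in(0,1]$.
In a normalized Blotto game, a $\delta^2/(8n)$-NE can be turned into a $\delta$-WSNE in polynomial time.
\end{lemma}

\paragraph{Computational problem.}
The budget $B$ is a constant, and the input is the rational value matrix of a normalized game.
Each player has at most $m^B$ actions, and the output lists their probabilities.

\paragraph{Pure-Circuit.}
We use the original, two-gate form of the problem.

\begin{definition}[\PURE{} \cite{DFHM}]\label{def:pure}
An instance consists of variables and gates.
Each gate involves three distinct variables, and each variable is an output of exactly one gate.
The task is to give every variable $v$ a value $\val{v}\in\{0,1,\bot\}$ so that the following conditions hold.
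\begin{itemize}
\item $w=\NOR(u,v)$.
If $\val{u}=\val{v}=0$, then $\val{w}=1$.
If $\val{u}=1$ or $\val{v}=1$, then $\val{w}=0$.
\item $(v,w)=\PURIFY(u)$.
At least one of $\val{v}$ and $\val{w}$ is in $\{0,1\}$.
If $\val{u}\in\{0,1\}$, then $\val{v}=\val{w}=\val{u}$.
\end{itemize}
\end{definition}

\PURE{} is PPAD-complete~\cite[Theorem~2.1]{DFHM}.
As is well known, we may assume that each variable is an input of at most one gate.
Indeed, if $u$ feeds several gates, grow a binary tree of \PURIFY{} gates from $u$ and give each of those gates its own leaf.
Whenever $\val{u}$ is a bit, all leaves carry that bit, so a solution of the new instance restricts to a solution of the old one.

\section{Technical Overview}\label{sec:overview}

Take $B=3$ and ignore normalization.
A typical player values three \emph{fields}: her home, worth $12$, the home of the next player in the circuit, worth $6$, and a private field, worth $6$.
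She can \emph{spread} by bidding $1$ on each, which earns $24$ minus what she loses to ties.
She can also \emph{hold} by bidding everything on a fourth battlefield, her \emph{fortress}.
There she ties with a fixed group of guards and earns $19$.

The number $19$ does two jobs.
First, any other action loses the fortress and misses a field, so it earns at most $18$.
Only holding and spreading remain, and the player spreads when her losses are below $5$.
Second, the threshold $5$ separates the two directions of influence.
A predecessor who spreads costs her at least $6$ at home, whereas ties at her successor's home cost her at most $4$.
So she spreads if all her predecessors hold, and holds if one of them spreads.
This is a \NOR{} gate.

For \PURIFY{}, one player must influence two others.
She cannot do so by visiting two homes, as this could cost her $3+3>5$.
We therefore send the second signal through her fortress, which she shares with a partner.
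With $20$ owners of the fortress, the departure of one partner raises the other's payoff there by a fraction $1/19$.
This is worth only $1$ to the sender.
We give the partner much larger values, so that for her it is decisive even when it happens with small probability.
The two receivers then react at different thresholds, which is what \PURIFY{} needs.

\section{Hardness for Computing Approximate Equilibrium}\label{sec:hardness}

The case $B=3$ of the following theorem is~\cite[Theorem~4.1]{BG}.

\begin{theorem}\label{thm:main}
For every integer $B\ge2$ there is a constant $\delta>0$ such that finding a $\delta$-WSNE is PPAD-hard in normalized Colonel Blotto games with uniform tie-breaking and exactly $B$ resources per player.
\end{theorem}

\begin{proof}
Set
\[
K=6B+2,\qquad M=80K^2,\qquad \delta=\frac1{8M}.
\]
Take a \PURE{} instance in which each variable is an input of at most one gate.
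By taking disjoint copies, we may assume that it has at least $8M$ variables.

\paragraph{Circuit players.}
There is a \emph{circuit player} for each variable, named after it, and one more, called a \emph{splitter}, for each \PURIFY{} gate.
We draw arrows between them as follows.
\begin{itemize}
\item For $w=\NOR(u,v)$, draw $u\to w$ and $v\to w$.
\item For $(v,w)=\PURIFY(u)$ with splitter $s$, draw $u\to s$ and $s\to v$.
Call $s$ and $w$ \emph{partners}, and call $w$ \emph{heavy}.
\end{itemize}
There are no loops.
Each player has at most one outgoing arrow and at most two incoming arrows, and a heavy player has no incoming arrow.

\paragraph{Fields.}
The battlefields are fields and fortresses.
Each circuit player $i$ values exactly $B$ fields.
One is her own \emph{home}, which is worth $72K$ to her if she is heavy and $12$ otherwise.
The other $B-1$ are worth $6$ each to her.
If $i\to k$, one of these is the home of $k$, which we call the \emph{target} of $i$.
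The rest are new fields that nobody else values.
Write the total value of her fields as $\theta_i+5$, so that
\begin{equation}\label{eq:theta}
\theta_i=73K-13\ \text{ if $i$ is heavy},\qquad \theta_i=K-1\ \text{ otherwise}.
\end{equation}

\paragraph{Fortresses and guards.}
Each pair of partners jointly owns one fortress, and every other circuit player owns a separate one.
To each fortress we add new owners, called \emph{guards}, until it has exactly $K$ owners.
Thus every player owns exactly one fortress.
It is worth $K\theta_i$ to a circuit player $i$ and $K$ to a guard.

All other values are zero.
No player's values sum to more than $73K(K+1)\le M$, so dividing all values by $M$ gives a normalized game.
It has $n\ge8M$ players and is built in polynomial time.

\paragraph{Analysis.}
Fix a $\delta$-WSNE of this game.
The \emph{score} of an action is its expected payoff, in the undivided values, from the battlefields on which it bids a positive amount.
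A zero bid gets share at most $1/n$, so the score falls short of the full undivided payoff by at most $M/n\le1/8$.
Since also $M\delta=1/8$,
\begin{equation}\label{eq:ws}
\text{no action scores more than $1/4$ above a supported action of the same player.}
\end{equation}
A player \emph{holds} if she bids $B$ on her fortress.
A circuit player \emph{spreads} if she bids $1$ on each of her $B$ fields.
The first three lemmas show that nothing else is played.

\begin{lemma}\label{lm:stray}
No supported action bids $B$ on a fortress that the player does not own.
\end{lemma}
\begin{proof}
Let $S$ be the set of players with such a supported action, and suppose $S\ne\emptyset$.
For a fortress $F$, let $X_F$ be the random number of non-owners who bid $B$ on it.
Then $\sum_F X_F\le|S|$.
The members of $S$ own at least $|S|/K$ distinct fortresses, so some $i\in S$ owns a fortress $F$ with $\Exp[X_F]\le K$.
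It is worth at least $K$ to her, so by Jensen's inequality holding scores at least
\[
\Exp\left[\frac{K}{K+X_F}\right]\ge\frac{K}{K+\Exp[X_F]}\ge\frac12 .
\]
But the action that puts $i$ in $S$ scores $0$, contradicting~\eqref{eq:ws}.
\end{proof}

Consequently, a player who holds always gets a share of at least $1/K$ of her fortress.

\begin{lemma}\label{lm:guard}
Every guard holds with probability $1$.
\end{lemma}
\begin{proof}
Fix a fortress.
Among the supported actions of its guards, choose one whose bid $r$ on the fortress is smallest, and suppose $r<B$.
Let this guard hold instead.
In outcomes where another player bids $B$ on the fortress, her share rises from $0$ to at least $1/K$.
In all other outcomes it rises to $1$ from at most $1/2$, because the fortress has a second guard, who bids at least $r$.
She values only the fortress, at $K$, so her score rises by at least $1$, contradicting~\eqref{eq:ws}.
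\end{proof}

\begin{lemma}\label{lm:two}
Every supported action of a circuit player is to hold or to spread.
\end{lemma}
\begin{proof}
For a circuit player $i$, holding scores at least $\theta_i$.
Any action other than holding or spreading loses her fortress to the guards and bids zero on at least one of her $B$ fields.
Each field is worth at least $6$, so this action scores at most $\theta_i-1$.
By~\eqref{eq:ws} it is not supported.
\end{proof}

Let $p_i$ be the probability that circuit player $i$ spreads, and let $N_i$ be the random number of players $k$ with $k\to i$ who spread.
Define the \emph{signal} of $i$ by
\[
\sigma_i=
\begin{cases}
\theta_i\,p_s/(K-1) & \text{if $i$ is heavy with partner $s$,}\\[2pt]
12\,\Exp\bigl[N_i/(N_i+1)\bigr] & \text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lm:threshold}
If $\sigma_i\le1/2$, then $p_i=1$. If $\sigma_i\ge6$, then $p_i=0$.
\end{lemma}
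\begin{proof}
By Lemmas~\ref{lm:guard} and~\ref{lm:two}, the only positive bids on a field are bids of $1$ by spreading players who value it.
So spreading scores $\theta_i+5-h_i-t_i$, where $h_i$ and $t_i$ are the expected values that $i$ loses to ties at her home and at her target ($t_i=0$ if she has no target).
At most three players value any field, so $t_i\le\frac23\cdot6=4$.

If $i$ holds, the tie at her fortress has $K$ players, unless she has a partner who spreads, in which case it has $K-1$.
So holding scores $\theta_i+f_i$, where $f_i=\theta_i\,p_k/(K-1)$ if $i$ has a partner $k$, and $f_i=0$ otherwise.
There are three cases.
\begin{itemize}
\item If $i$ has no partner, then $h_i=\sigma_i$ and $f_i=0$.
\item If $i$ is heavy, then $h_i=0$ and $f_i=\sigma_i$.
\item If $i$ is a splitter, then $h_i=\sigma_i$, and $f_i\le1$ by~\eqref{eq:theta}.
Also $t_i\le3$, since only two players value her target.
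\end{itemize}
In each case $\sigma_i\le h_i+t_i+f_i\le\sigma_i+4$.
Hence the score of spreading minus the score of holding lies in $[1-\sigma_i,\,5-\sigma_i]$.
It is at least $1/2$ if $\sigma_i\le1/2$ and at most $-1$ if $\sigma_i\ge6$.
Both claims now follow from~\eqref{eq:ws}.
\end{proof}

For each variable $v$, set $\val{v}=p_v$ if $p_v\in\{0,1\}$, and $\val{v}=\bot$ otherwise.
We check the gates using Lemma~\ref{lm:threshold}.

\medskip\noindent
$w=\NOR(u,v)$.
If $p_u=p_v=0$, then $\sigma_w=0$, so $p_w=1$.
If $p_u=1$ or $p_v=1$, then $N_w\ge1$ with probability $1$, so $\sigma_w\ge6$ and $p_w=0$.

\medskip\noindent
$(v,w)=\PURIFY(u)$, with splitter $s$.
The signals are
\[
\sigma_s=6p_u,\qquad \sigma_v=6p_s,\qquad \sigma_w=\frac{73K-13}{K-1}\,p_s\ge72\,p_s .
\]
If $p_s\le1/12$, then $p_v=1$, and if $p_s\ge1/12$, then $p_w=0$.
So at least one output is a bit.
If $p_u=0$, then $p_s=1$, and hence $p_v=p_w=0$.
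If $p_u=1$, then $p_s=0$, and hence $p_v=p_w=1$.

\medskip
Thus every $\delta$-WSNE yields a solution of the \PURE{} instance.
\end{proof}

The case $B=3$ of the next statement is~\cite[Corollary~4.2]{BG}.

\begin{corollary}\label{cor:ne}
For every integer $B\ge2$ there is a constant $c>0$ such that finding a $(c/n)$-NE is PPAD-hard in normalized $n$-player Colonel Blotto games with uniform tie-breaking and exactly $B$ resources per player.
\end{corollary}
\begin{proof}
Take $c=\delta^2/8$ with $\delta$ from Theorem~\ref{thm:main}, and apply Lemma~\ref{lm:prune}.
\end{proof}

\paragraph{Number of resources.}
The construction needs $B\ge2$ so that a spreading player can bid on both her home and her target.
With $B=1$, a pure NE can be found in polynomial time~\cite[Appendix~B]{BG}.
Theorem~\ref{thm:main} therefore covers every fixed common budget for which hardness can be expected.

\section{Conclusion and Open Problems}

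The choice between concentrating and spreading is enough to make multiplayer Blotto games with player-specific values PPAD-hard, and two resources suffice to offer that choice.
With the membership results of~\cite[Section~5]{BG}, which we have not reproved, the problems in Theorem~\ref{thm:main} and Corollary~\ref{cor:ne} are PPAD-complete for every fixed $B\ge2$.

We chose the constants to keep the arithmetic easy, and they give $\delta=1/256000$ for three resources.
It would be interesting to know how large $\delta$ can be before the problem becomes tractable, already for two resources.

\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lm:prune}}\label{app:prune}

\begin{proof}
In the given profile, call an action bad if its expected payoff is more than $\delta/2$ below the player's best-response payoff.
By Markov's inequality, each player puts probability at most $\delta/(4n)$ on bad actions.
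Condition each strategy on not playing a bad action.
This moves each strategy by at most $\delta/(4n)$ in total variation distance, so it changes the expected payoff of any action by at most $\delta/4$.
Every remaining action is therefore within $\delta/2+2\cdot\delta/4=\delta$ of a best response to the new profile.

To find the bad actions, we evaluate the at most $m^B$ actions of each player.
Since $\int_0^1z^t\,dz=1/(t+1)$, the expected share of player $i$ for a bid $r$ on battlefield $j$ is, as in~\cite[Section~2]{BG2},
\[
\int_0^1\prod_{k\ne i}\bigl(\Pr[a_{kj}<r]+z\Pr[a_{kj}=r]\bigr)\,dz .
\]
Expanding this polynomial in $z$ gives the exact value in polynomial time.
\end{proof}

\end{document}
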